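\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\oR}{{\mathbb R}}
\newcommand{\oC}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\def\d{{\mathrm d}}

\begin{document}

\title[An elementary proof of the decomposition theorem]
{An elementary proof of the decomposition theorem\\
for Gelfand--Shilov spaces over cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of Soloviev's decomposition theorem for the
spaces $S^\beta(U)$, $0\le\beta<1$, of entire functions rapidly
decreasing in a cone $U\subset\oR^d$. The summands are explicit series
made of Taylor polynomials of the given function and entire cutoff
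functions, and they are estimated by Cauchy's inequalities. One
argument covers all $\beta$, including the limiting case $\beta=0$,
which previously required H\"ormander's $L^2$-estimates and the
construction of plurisubharmonic weights. It also proves the density
theorem and shows that the summands depend linearly and continuously
on the function. The existence of smallest carrier cones then follows
without the open mapping theorem.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the decomposition theorem that underlies the
localization of functionals on the Gelfand--Shilov spaces $S^\beta$,
$0\le\beta<1$ \cite{GS}. The test functions are entire, so these
functionals have no supports. In nonlocal quantum field theory one
works instead with carrier cones, which are defined through spaces
$S^\beta(U)$ attached to open cones $U\subset\oR^d$ \cite{FS}. Soloviev
proved \cite[Theorem~3]{So06} that
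\[
S^\beta(U)=S^\beta(U\cup U_1)+S^\beta(U\cup U_2)
\]
whenever $\bar U_1\cap\bar U_2$ lies in $U$ apart from the origin. He
deduced that each functional has a smallest carrier cone.

For $\beta>0$ his proof is short. It multiplies the given function by
the convolution of the indicator of a cone with a nonzero element of
$S^\beta_{1-\beta}$. The difficulty lies at $\beta=0$, where that space
is trivial. The proof in \cite{So05,So06} then starts from a smooth
decomposition and corrects it by solving a $\bar\partial$-equation with
H\"ormander's estimates \cite[Theorem~15.1.2]{H2}. This calls for a
plurisubharmonic weight adapted to the function, which is obtained as
an upper envelope from a special sequence of entire functions. The
density of $S^0(\oR^d)$ in $S^0(U)$, also needed for carrier cones,
rests on a second application of $L^2$-estimates \cite{So97}. Smirnov
\cite{Sm} treated $\beta=0$ and $\beta>0$ together for a class of
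spaces containing the two-index spaces $S^\beta_\alpha$, again with
plurisubharmonic approximations and $L^2$-estimates. We know of no
earlier proof for $\beta=0$ that avoids these tools.

Our proof stays among entire functions. For $\beta=0$ the idea is as
follows. A cutoff function of fixed exponential type cannot be
exponentially small throughout a cone. It can, however, be as small as
$e^{-cR}$ at distances of order $R$ and decrease like $(R/|x|)^{cR}$
farther out. This is too slow to control a function $f$ of exponential
type, but it is enough to control the Taylor polynomial of $f$ of
degree comparable to $R$. Cutting off that polynomial at radius $R$
gives a rapidly decreasing approximation $F_R$ of $f$. The difference
$F_R-F_{R/2}$ is negligible outside a shell $|x|\asymp R$, so it can be
split by an angular cutoff that works at the scale $R$ alone. It
remains to sum over $R=1,2,4,\dots$.

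Several ingredients have precedents. Cutoffs whose order increases with
the scale go back to Ehrenpreis. They are standard in analytic
microlocal analysis, where they are also glued along dyadic shells (see
\cite[\S\S\,1.4, 8.4]{H1} and \cite[Ch.~V]{T}). Functions with the same
kind of decay as our kernels serve in \cite{So97,So06,Sm} to build
plurisubharmonic weights; Smirnov uses powers of $\sin(z/a)/(z/a)$.
Damping a polynomial by such a power is a classical device of
approximation theory. The angular cutoff by convolution and the passage
from the decomposition theorem to carrier cones follow \cite{So06}.
What we add is the telescoping series of truncated Taylor polynomials,
which makes the $\bar\partial$-correction unnecessary.

Sect.~2 fixes the definitions. The cutoffs are constructed in Sect.~3.
In Sect.~4 we estimate the approximations $F_R$ and obtain the density
theorem. The decomposition theorem is proved in Sect.~5, and Sect.~6
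applies it to carrier cones. Thus Theorems~1, 3 and~4 of \cite{So06}
receive complete proofs that use no result of the works cited above.
The completeness, nuclearity and kernel theorems of that paper are not
considered here.

\section{Definitions and notation}

Throughout, $0\le\beta<1$ and $p=1/(1-\beta)\ge1$. We write
$z=x+iy\in\oC^d$, use the Euclidean norm, and put $\jx=1+|x|$. The
distance from $x$ to a set $E$ is denoted by $d(x,E)$. Cones are
nonempty and have their vertex at the origin, so $d(x,U)\le|x|$ for
every cone $U$. We call $U$ \emph{open} if $U\setminus\{0\}$ is open;
this includes the degenerate cone $\{0\}$. The notation $V\Subset U$
means that $\bar V\setminus\{0\}\subset U$.

For an open cone $U$ and an entire function $f$, let
\[
\|f\|_{U,B,N}=\sup_{z\in\oC^d}|f(z)|\,\jx^N
\exp\{-(B\,d(x,U))^p-(B|y|)^p\}.
\]
The Fr\'echet space $S^{\beta,b}(U)$ is defined by these norms with
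$B>b$ and $N=0,1,\dots$, and $S^\beta(U)$ is the inductive limit of the
$S^{\beta,b}(U)$ over $b>0$. (The same spaces are described in
\cite[Sect.~2]{So06} both by supremum norms and by Hilbert norms.) A
larger cone gives a smaller, continuously embedded space, and
$S^\beta(U_1)\cap S^\beta(U_2)=S^\beta(U_1\cup U_2)$. The dilation
$f(z)\mapsto f(cz)$, $c>0$, is an isomorphism of $S^{\beta,b}(U)$ onto
$S^{\beta,cb}(U)$. It therefore suffices to prove Theorems~1 and~2
below for a single value of $b$.

Our construction involves a fixed parameter $\eps\in(0,1/4]$ and a
variable scale $R\ge1$. We let $m=m(R)$ be the least integer with
$2^m\ge e^{(9R)^p}$. Then
\begin{equation}\label{m}
m\le C_pR^p,\qquad 2^{-m}e^{(8R)^p}\le e^{-R}.
\end{equation}
To suppress the dependence on $y$, we write
\[
F\lesssim G\qquad\text{if}\qquad
|F(x+iy)|\le C e^{A|y|^p}G(x)\quad\text{for all }y\in\oR^d .
\]
Here $A$ may depend only on $d,p,\eps$, and $C$ only on $d,p,\eps$ and
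the order of decrease $N$. In particular, \emph{neither constant
depends on $R$}. Two such estimates can be added or multiplied.

\section{Entire cutoff functions}

We shall raise a bump function to the power $2m$. For this reason it
matters that the first bound in \eqref{s} has no constant factor.

\begin{lemma}\label{bump}
There are an entire function $s$ on $\oC^d$ and constants $c,A,C_N$
such that $0\le1-s(x)\le\min\{1,|cx|^p\}$ on $\oR^d$ and
\begin{equation}\label{s}
|s(z)|\le e^{A|y|^p}\min\{1,|x|^{-1}\},\qquad
|s(z)|\le C_N\jx^{-N}e^{A|y|^p}\quad\text{for all }N.
\end{equation}
\end{lemma}

\begin{proof}
Take an even nonnegative $\varphi\in C_0^\infty(\oR^d)$ with integral
$1$ and support in the ball $|t|\le1/2$, and let
$\sigma(z)=\int e^{it\cdot z}(\varphi*\varphi)(t)\,\d t$. On $\oR^d$
this is the square of a real function, and
$0\le1-\sigma(x)\le\min\{1,|x|\}$. Moreover,
\[
|\sigma(z)-\sigma(x)|\le e^{|y|}-1,\qquad
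|\sigma(z)|\le C_N'\jx^{-N}e^{|y|},
\]
the last bound by integration by parts. Fix an integer $q\ge p$ and put
$s_0=1-(1-\sigma)^q$. Then $0\le 1-s_0(x)\le\min\{1,|x|^p\}$. Since
$s_0$ is a polynomial of degree $q$ in $\sigma$ without constant term
and $|y|\le1+|y|^p$, we have
\begin{equation}\label{s0}
|s_0(z)|\le C_N''\jx^{-N}e^{q|y|^p}.
\end{equation}
Next, let $a=1-\sigma(x)\in[0,1]$ and $w=\sigma(x)-\sigma(z)$. Using
the inequality $(a+|w|)^q\le2a^q+C|w|^q$, where $C$ depends only on
$q$, we get
\[
|s_0(z)|=|1-(a+w)^q|\le(1-a^q)+\bigl((a+|w|)^q-a^q\bigr)
\le1+C(e^{|y|}-1)^q.
\]
The logarithm of the right-hand side is $O(|y|^q)$ near $y=0$ and
$O(|y|)$ at infinity. As $1\le p\le q$, it is at most $A_0|y|^p$ for
some $A_0$. Together with \eqref{s0}, this shows that $s(z)=s_0(cz)$
has all the stated properties when $c=\max\{1,C_1''\}$.
\end{proof}

For $\beta=0$ one can take $q=1$, and $s$ is just a dilation of
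$\sigma$. We now set
\[
k_R(z)=c_R\,s(z)\,s\Bigl(\frac z{\eps R}\Bigr)^{2m},\qquad
\chi_{R,E}(z)=\int_Ek_R(z-\xi)\,\d\xi ,
\]
where $E\subset\oR^d$ is measurable and $c_R>0$ is determined by
$\int_{\oR^d}k_R(x)\,\d x=1$.

\begin{lemma}\label{cut}
The functions $\chi_{R,E}$ are entire, and
$\chi_{R,E}+\chi_{R,\complement E}=1$. Uniformly in $E$, and for every
$N$,
\begin{equation}\label{chi}
\chi_{R,E}\lesssim(1+\delta)^{-N}\min\{1,\eps R/\delta\}^{2m},
\qquad\text{where }\delta=d(x,E).
\end{equation}
In particular, $\chi_{R,E}\lesssim1$ everywhere, and
$\chi_{R,E}\lesssim2^{-m}$ where $d(x,E)\ge2\eps R$.
\end{lemma}

\begin{proof}
By \eqref{m}, the number $M=1+2m(\eps R)^{-p}$ is bounded independently
of $R$. The inequality $\prod(1-a_j)\ge1-\sum a_j$ for $a_j\in[0,1]$
gives $s(x)s(x/\eps R)^{2m}\ge1-M|cx|^p$. This nonnegative function
therefore exceeds $1/2$ on a fixed ball, so $c_R$ is bounded too. By
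\eqref{s},
\[
|k_R(z)|\le C\jx^{-N-d-1}\min\{1,\eps R/|x|\}^{2m}e^{AM|y|^p}.
\]
Hence the integral defining $\chi_{R,E}$ converges locally uniformly in
$z$, and \eqref{chi} follows because $|x-\xi|\ge\delta$ for $\xi\in E$.
The entire function $\chi_{R,E}+\chi_{R,\complement E}$ equals $1$ on
$\oR^d$ and hence everywhere.
\end{proof}

\section{The approximation theorem}

Let $f\in S^{\beta,1/4}(U)$ and let $f=\sum_{k\ge0}h_k$ be its
expansion in homogeneous polynomials. Define
\[
P_R=\sum_{k<m}h_k,\qquad \Phi_R=\chi_{R,\{|\xi|\le R\}},\qquad
F_R=\Phi_RP_R .
\]
The entire function $F_R$ depends linearly on $f$ and does not depend
on $N$.

\begin{lemma}\label{app}
Suppose that $\|f\|_{U,1/2,N+1}\le1$, and put $w_R=R^{-1}\jx^{-N}$.
Then
\begin{alignat}{2}
F_R&\lesssim w_R&&\text{for }|x|\ge2R,\label{out}\\
f-F_R&\lesssim w_R&&\text{for }|x|\le R/2,\label{in}\\
f-F_R&\lesssim w_R\,e^{d(x,U)^p}\qquad&&\text{for all }x.\label{all}
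\end{alignat}
\end{lemma}

\begin{proof}
The hypothesis implies that $|f(z)|\le e^{|z|^p}$ and
$f\lesssim\jx^{-N-1}e^{d(x,U)^p}$. Cauchy's inequalities for the
function $\tau\mapsto f(\tau z)$ give
\begin{equation}\label{cauchy}
|h_k(z)|\le t^{-k}e^{(t|z|)^p}\le t^{-k}e^{(2t|x|)^p+(2t|y|)^p}
\qquad\text{for every }t>0.
\end{equation}

Let $|x|\ge2R$. Taking $t=R/|x|\le1/2$ and summing over $k<m$, we find
that $P_R\lesssim(|x|/R)^me^{(2R)^p}$. The distance from $x$ to the
ball $|\xi|\le R$ is at least $|x|/2$, so
$\Phi_R\lesssim\jx^{-N}(R/|x|)^{2m}$ by \eqref{chi}. Therefore
\[
F_R\lesssim\jx^{-N}2^{-m}e^{(2R)^p}\le\jx^{-N}e^{-R},
\]
which proves \eqref{out}.

Let $|x|\le2R$, so that $e^{-R}\lesssim w_R$. Taking $t=2$ in
\eqref{cauchy} and summing over $k\ge m$, we obtain
$f-P_R\lesssim2^{-m}e^{(8R)^p}\le e^{-R}$. Since $\Phi_R\lesssim1$, it
follows that
\begin{equation}\label{mid}
(f-F_R)-(1-\Phi_R)f=\Phi_R\,(f-P_R)\lesssim w_R .
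\end{equation}
If $|x|\le R/2$, then Lemma~\ref{cut} for the complement of the ball
gives $(1-\Phi_R)f\lesssim2^{-m}e^{R^p}\le e^{-R}$, and \eqref{in}
follows.

Finally, $f\lesssim w_Re^{d(x,U)^p}$ for $|x|\ge R/2$. Thus \eqref{all}
follows from \eqref{in} when $|x|\le R/2$, from \eqref{mid} when
$R/2\le|x|\le2R$, and from \eqref{out} when $|x|\ge2R$.
\end{proof}

For $|x|\le2R$, estimate \eqref{all} and the bound on $f$ give
$F_R\lesssim e^{(2R)^p}\jx^{-N}$. In view of \eqref{out}, we have
\begin{equation}\label{global}
F_R\lesssim e^{(2R)^p}\jx^{-N}\qquad\text{for all }x.
\end{equation}

\begin{theorem}\label{dense}
For some $\lambda=\lambda(d,\beta)\ge1$, every $f\in S^{\beta,b}(U)$ is
the limit in $S^{\beta,\lambda b}(U)$ of a sequence of elements of
$S^{\beta,\lambda b}(\oR^d)$. In particular, $S^\beta(\oR^d)$ is dense
in $S^\beta(U)$.
\end{theorem}

\begin{proof}
We may take $b=1/4$, and we choose $\eps=1/4$. By \eqref{global} and
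\eqref{all}, there is a $B=B(d,\beta)\ge1$ such that
$F_R\in S^{\beta,B}(\oR^d)$ and
$\|f-F_R\|_{U,B,N}\le C_NR^{-1}\|f\|_{U,1/2,N+1}$ for all $N$. Put
$\lambda=4B$ and let $R\to\infty$.
\end{proof}

\section{Proof of the decomposition theorem}

\begin{theorem}\label{main}
Let $0\le\beta<1$, and let the open cones $U,U_1,U_2\subset\oR^d$
satisfy $\bar U_1\cap\bar U_2\Subset U$. Then
\[
S^\beta(U)=S^\beta(U\cup U_1)+S^\beta(U\cup U_2).
\]
More precisely, there is a $\lambda$ such that for each $b>0$ one can
find continuous linear maps
$T_i\colon S^{\beta,b}(U)\to S^{\beta,\lambda b}(U\cup U_i)$, $i=1,2$,
with $T_1f+T_2f=f$.
\end{theorem}

\begin{proof}
The closed cones $V_i=(\bar U_i\setminus U)\cup\{0\}$ meet only at the
origin. By compactness of the unit sphere, there is a $\theta\in(0,1]$
such that $d(x,V_1)+d(x,V_2)\ge4\theta|x|$ for all $x$. Let
\[
E_1=\{\xi\colon d(\xi,V_1)\ge d(\xi,V_2)\},\qquad E_2=\complement E_1 .
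\]
For $\xi\in E_1$ the triangle inequality gives
$d(x,V_2)\le d(x,V_1)+2|x-\xi|$, and symmetrically for $\xi\in E_2$.
Hence $d(x,E_i)+d(x,V_i)\ge2\theta|x|$, and one of the two terms is at
least $\theta|x|$. Since $U_i\subset U\cup V_i$ and $|x|\ge d(x,U)$, we
conclude that for each $x$ and $i$
\begin{equation}\label{alt}
d(x,E_i)\ge\theta|x|\qquad\text{or}\qquad
d(x,U\cup U_i)\ge\theta\,d(x,U).
\end{equation}

We may assume that $b=1/4$. Choose $\eps=\theta/8$, put $u_1=F_1$ and
$u_R=F_R-F_{R/2}$ for $R=2,4,8,\dots$, and define
\begin{equation}\label{T}
T_if=\sum_{R=1,2,4,\dots}\chi_{R,E_i}\,u_R .
\end{equation}
Fix $N$ and let $\|f\|_{U,1/2,N+1}\le1$. Lemma~\ref{app} at the scales
$R$ and $R/2$ (or \eqref{global}, if $R=1$) shows that
\[
u_R\lesssim
\begin{cases}
w_R\,e^{d(x,U)^p}&\text{in the shell }R/4\le|x|\le2R,\\
w_R&\text{outside this shell.}
\end{cases}
\]
We claim that, for all $x$,
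\begin{equation}\label{term}
\chi_{R,E_i}u_R\lesssim
R^{-1}\jx^{-N}\exp\{(d(x,U\cup U_i)/\theta)^p\}.
\end{equation}
If $x$ is outside the shell, or if the second inequality in \eqref{alt}
holds, this follows from $\chi_{R,E_i}\lesssim1$. In the remaining case
$|x|\le 2R$ and $d(x,E_i)\ge\theta R/4=2\eps R$. Lemma~\ref{cut} then
gives $\chi_{R,E_i}\lesssim2^{-m}\le e^{-(2R)^p}\le e^{-d(x,U)^p}$,
which again yields \eqref{term}.

Since $\sum R^{-1}=2$, the series \eqref{T} converges locally uniformly
to an entire function, and
\[
\|T_if\|_{U\cup U_i,B,N}\le C_N\|f\|_{U,1/2,N+1}
\]
with $B$ independent of $N$ and $f$. Thus $T_i$ maps $S^{\beta,1/4}(U)$
continuously into $S^{\beta,B}(U\cup U_i)$. Finally,
$\chi_{R,E_1}+\chi_{R,E_2}=1$, so
$T_1f+T_2f=\sum u_R=\lim F_R=f$ by \eqref{all}.
\end{proof}

\begin{remark}
The cone $U$ is not shrunk in the conclusion, and no regularity of the
boundaries of the cones is assumed. The constant $\lambda$ depends only
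on $d$, $\beta$ and $\theta$. The case $U=\{0\}$, noted separately in
\cite[Remark~1]{So06}, is included.
\end{remark}

\section{Smallest carrier cones}

For a closed cone $K$, the space $S^\beta(K)$ is the inductive limit of
the spaces $S^\beta(U)$ over all open cones $U\Supset K$.

\begin{definition}
A closed cone $K$ is a \emph{carrier} of a continuous linear functional
$v$ on $S^\beta(\oR^d)$ if $v$ extends continuously to $S^\beta(K)$.
\end{definition}

By Theorem~\ref{dense}, continuous extensions of $v$ to the spaces
$S^\beta(U)$ are unique and hence mutually compatible. So $K$ is a
carrier exactly when $v$ extends continuously to each $S^\beta(U)$ with
$U\Supset K$.

\begin{theorem}
Let $v$ be a continuous linear functional on $S^\beta(\oR^d)$,
$0\le\beta<1$. The intersection of all carriers of $v$ is itself a
carrier of $v$.
\end{theorem}

\begin{proof}
Let $K_1$ and $K_2$ be carriers and let $U\Supset K_1\cap K_2$ be open.
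The function $d(x,K_1)+d(x,K_2)$ is positive on the compact set
$\{|x|=1\}\setminus U$. For small $\eta>0$, the open cones
$U_i=\{x\colon d(x,K_i)<\eta|x|\}\cup\{0\}$ therefore satisfy
$K_i\Subset U_i$ and $\bar U_1\cap\bar U_2\Subset U$. Let $v_i$ be the
extension of $v$ to $S^\beta(U_i)$. By Theorem~\ref{main}, each
$f\in S^\beta(U)$ can be written as $f_1+f_2$ with
$f_i\in S^\beta(U_i)$, and we set
\[
\hat v(f)=v_1(f_1)+v_2(f_2).
\]
Two choices of $f_1$ differ by an element of $S^\beta(U_1\cup U_2)$,
and on that space $v_1=v_2$ by Theorem~\ref{dense}. Hence $\hat v$ is
well defined, is linear, and extends $v$. On $S^{\beta,b}(U)$ it equals
$v_1\circ T_1+v_2\circ T_2$, so it is continuous on $S^\beta(U)$. Thus
$K_1\cap K_2$ is a carrier, and so is every finite intersection of
carriers.

Now let $K$ be the intersection of all carriers, among which is
$\oR^d$, and let $U\Supset K$ be open. By compactness of
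$\{|x|=1\}\setminus U$, some finite intersection $K'$ of carriers
satisfies $K'\Subset U$. Since $K'$ is a carrier, $v$ extends
continuously to $S^\beta(U)$. Hence $K$ is a carrier.
\end{proof}

\end{document}
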